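\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\ep}{\epsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\be}{\bar e}
\newcommand{\bE}{\bar E}
\newcommand{\te}{\widetilde e}
\newcommand{\tf}{\widetilde f}
\newcommand{\lm}{\mathsf l}
\newcommand{\rmu}{\mathsf r}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{\bf Crystal Bases for $q$-Oscillator\\ Kirillov--Reshetikhin Modules of\\
Quantum Affine Orthosymplectic Superalgebras}
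\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U(\ep)$ be the generalized quantum group of affine type $DD$, $DB$ or $BB$
attached to a parity sequence $\ep$. The Kirillov--Reshetikhin modules of types
$D_N^{(1)}$, $B_N^{(1)}$ and $D_{N+1}^{(2)}$ have $q$-oscillator counterparts
$W_\ep^{k,s}$ over $U(\ep)$, which are infinite dimensional in general.
We prove that $W_\ep^{k,s}$ has a polarizable crystal base for every node, every
level and every $\ep$. Its elements are described by descent conditions in an
ordinary Kirillov--Reshetikhin crystal of large rank.
We also obtain crystal bases and combinatorial $R$-matrices for the tensor products.
\end{abstract}

\noindent{\it keywords:} Crystal bases; Quantum affine superalgebras;
Oscillator representations; Kirillov--Reshetikhin modules

\section{Introduction}

A level zero module over a quantum affine algebra seldom has a crystal base in the
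sense of Kashiwara \cite{Kas}. The main examples which do are the
Kirillov--Reshetikhin (KR) modules. Okado and Schilling \cite{OS} constructed their
crystal pseudo-bases in all nonexceptional types, using the criterion of \cite{KMN}.

For superalgebras with isotropic simple roots, crystal bases were introduced by
Benkart, Kang and Kashiwara \cite{BKK}. In finite orthosymplectic type, Suzuki
\cite{Suz} for $D(N,1)$ and $B(N,1)$, and Kwon \cite{Kw} in general rank, obtained
crystal bases from the tensor powers of an infinite dimensional spin module.
In affine type $A$, Kwon and Okado \cite{KO1} constructed crystal bases of KR modules
over generalized quantum groups.

The affine orthosymplectic algebras act on $q$-oscillator Fock spaces \cite{KuO,KOS}.
Higher level modules attached to the spin node were studied in \cite{KO2}.
Kwon, Lee and Okado \cite{KLO1,KLO2} constructed irreducible modules from the Fock
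spaces by fusion, and showed that truncation relates them to finite dimensional modules
of types $D_N^{(1)}$, $B_N^{(1)}$ and $D_{N+1}^{(2)}$. This is the quantum affine
spin-oscillator correspondence. The problem we consider is whether the oscillator
modules which correspond to KR modules have crystal bases. To our knowledge it was open
away from the spin nodes, even in the purely bosonic case, where the algebra is of type
$C_n^{(1)}$, $A_{2n}^{(2)}$ or $D_{n+1}^{(2)}$. The criterion of \cite{KMN} does not
apply: these modules are not integrable, and they may have infinitely many components
over the subalgebra of finite type.

\bigskip

We give two results. They hold for the three types $DD$, $DB$, $BB$ and for an arbitrary
parity sequence $\ep$. For $k\ge0$ and $s\ge1$ we realize the counterpart $W_\ep^{k,s}$
of the KR modules $W^{N-k,s}$, $N\gg0$, as a quotient of a tensor product of Fock spaces.
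It is irreducible or zero (Proposition \ref{irr}). The first result is that it has a
polarizable crystal base (Theorem \ref{main}). The second is that tensor products of
these modules have crystal bases, which are interchanged by combinatorial $R$-matrices
satisfying the Yang--Baxter equation (Theorem \ref{tensor}). Other affine types, in
particular the exceptional superalgebras, are not treated.

Truncation changes the simple roots, so it does not by itself carry Kashiwara operators
from one parity sequence to another. We proceed as follows. The weight spaces of
$W^{N-k,s}$ with at most one particle at each site form a tower of Hecke algebra modules,
linked by four boundary operators. This tower determines $W_\ep^{k,s}$ for all $\ep$.
After deleting either end of the Dynkin diagram, the crystal base of $W^{N-k,s}$ is a
direct summand of that of a tensor power of the spin module. The two projections are maps
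of towers, so they make sense for every $\ep$. They induce the same basis of
$W_\ep^{k,s}$ at $q=0$, and between them they control all the Kashiwara operators.

\bigskip

Sections 2 and 3 contain the definitions of the algebra and of crystal bases.
Section 4 collects the known facts on finite dimensional KR modules.
In Section 5 we construct crystal bases for the tensor powers of the Fock space, and in
Section 6 we describe these powers by Hecke algebras.
The modules $W_\ep^{k,s}$ are introduced in Section 7.
The two theorems are proved in Sections 8 and 9.

\section{Definition of {\boldmath$U(\ep)$}}

Let $\K=\C(t)$ and $q=-t^2$. Complex conjugation acts on $\K$, fixing $t$.
Let $A\subset\K$ be the ring of functions regular at $t=0$. Put
$(m)=(1-q^{2m})/(1-q^2)$ and $(m)!=(1)(2)\cdots(m)$.

Fix $n\ge4$ and $\ep\in\{0,1\}^n$. The site $j$ is {\it bosonic} if $\ep_j=0$ and
{\it fermionic} if $\ep_j=1$. We put $q_j=q$ and $q_j=-q^{-1}=t^{-2}$ respectively.
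Let
\[
 (g,g')=(2,2),\ (2,1),\ (1,1)\qquad\text{in types } DD,\ DB,\ BB .
\]
Let $I=\{0,\dots,n\}$, and let $\delta_1,\dots,\delta_n$ be the standard basis of $\Z^n$.
The simple roots are $\alpha_i=\delta_{i+1}-\delta_i$ for $0<i<n$, and
\[
\alpha_0=\begin{cases}\delta_1&g=1,\\ \delta_1+\delta_2&g=2,\ \ep_1=1,\\
2\delta_1&g=2,\ \ep_1=0,\end{cases}\qquad
-\alpha_n=\begin{cases}\delta_n&g'=1,\\ \delta_{n-1}+\delta_n&g'=2,\ \ep_n=1,\\
2\delta_n&g'=2,\ \ep_n=0.\end{cases}
\]
Put $\gamma_i=-qq_i/(1-q^2)$ for $0<i<n$ and, in the same order of cases,
\[
\gamma_0=\frac1{1+q},\ \ \frac1{1-q^2},\ \ \frac{1+q^2}{1-q^2};\qquad
\gamma_n=\frac{-qq_n}{1+q},\ \ \frac{q^2q_{n-1}q_n}{1-q^2},\ \ \frac{q^4(1+q^2)}{1-q^2}.
\]
For $\mu,\nu\in\Z^n$ let $\mathbf q(\mu,\nu)=\prod_jq_j^{\mu_j\nu_j}$, and let
$q_{ij}=\mathbf q(\alpha_i,\alpha_j)$.

\begin{defn}
$U(\ep)$ is the $\K$-algebra generated by $e_i$, $\be_i$ and commuting invertible
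elements $K_i$ ($i\in I$), subject to
\begin{equation}\label{rel}
K_ie_j=q_{ij}e_jK_i,\qquad K_i\be_j=q_{ij}^{-1}\be_jK_i,\qquad
\be_je_i-q_{ij}e_i\be_j=\delta_{ij}\gamma_i(1-K_i^2).
\end{equation}
It is a Hopf algebra with $\Delta(K_i)=K_i\otimes K_i$ and
$\Delta(u)=u\otimes1+K_i\otimes u$ for $u=e_i,\be_i$.
For $J\subset I$, $U_J$ is the subalgebra generated by the generators indexed by $J$.
\end{defn}

The usual generator $f_i$ is a multiple of $K_i^{-1}\be_i$.
A {\it module of level} $\ell$ is a module $M=\bigoplus_{\mu\in\Z_{\ge0}^n}M(\mu)$ with
$\dim M(\mu)<\infty$, such that $e_i$ and $\be_i$ shift the weight by $\alpha_i$ and
$-\alpha_i$, and $K_i$ acts on $M(\mu)$ by $\kappa_i^\ell\,\mathbf q(\alpha_i,\mu)$. Here
$\kappa_0=t^g$, $\kappa_n=t^{-g'}$ and $\kappa_i=1$ otherwise. We call
$|\mu|=\sum_j\mu_j$ the {\it degree}. Submodules and homomorphisms always respect weights.
For $x\in\K^\times$, the twist $M_x$ is obtained by replacing $e_0,\be_0$ by
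$xe_0,x^{-1}\be_0$.

The {\it Fock space} $F$ has a basis $|m\rangle$, where $m\in\Z_{\ge0}^n$ and $m_j\le1$
at the fermionic sites. Define
\[
b_j^+|m\rangle=|m+\delta_j\rangle,\quad b_j|m\rangle=(m_j)|m-\delta_j\rangle,\quad
c_j^+=b_j^+q_j^{-m_j},\quad c_j=q_j^{-m_j}b_j ,
\]
where $m_j$ also denotes the number operator and vectors out of range are zero.
Let the basis be orthogonal, with $|m\rangle$ of square norm $\prod_j(m_j)!$.
Then $b_j^+,c_j^+$ are adjoint to $b_j,c_j$. In the above order of cases, put
\[
e_0=b_1^+,\ b_1^+b_2^+,\ (b_1^+)^2;\qquad e_i=b_{i+1}^+c_i\quad(0<i<n);\qquad
e_n=c_n,\ c_{n-1}c_n,\ c_n^2,
\]
and let $\be_i$ be the adjoint of $e_i$. This makes $F$ a module of level one, with
$|m\rangle$ of weight $m$. Indeed, (\ref{rel}) follows by substitution from
\[
b_j^+b_j=\frac{1-q_j^{2m_j}}{1-q_j^2},\quad
b_jb_j^+=\frac{1-q^2q_j^{2m_j}}{1-q^2},\quad
c_j^+b_j^+=q_j^{-1}b_j^+c_j^+,\quad \frac{q_j}{1-q_j^2}=\frac q{1-q^2},
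\]
and from $(b_j^+)^2=0$ at a fermionic site. For $x=(x_1,\dots,x_\ell)$ we write
\[
\F_\ep^x=F_{x_1}\otimes\cdots\otimes F_{x_\ell},\qquad \F_\ep=F^{\otimes\ell}.
\]
These modules have the same underlying space.

\begin{rem}
Up to normalization, these are the algebras and Fock spaces of
\cite{KuO,KOS,KLO1,KLO2}. We leave out the Serre relations because no argument uses them.
They generate a Hopf ideal which annihilates the Fock spaces, and all our modules are
quotients of some $\F_\ep^x$.
For $\ep=1^n$ the three types are $D_n^{(1)}$, $B_n^{(1)}$, $D_{n+1}^{(2)}$.
For $\ep=0^n$ they are $C_n^{(1)}$, $A_{2n}^{(2)}$, $D_{n+1}^{(2)}$.
\end{rem}

\section{Category {\boldmath$\cO$} and Crystal Base}

There are three kinds of nodes. A node $i$ is {\it isotropic} if $\alpha_i$ involves two
sites of different parity, and {\it of oscillator type} if $\alpha_i$ involves just one
site, which is bosonic. The remaining nodes are {\it integrable}. The following definition
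treats them all at once.

\begin{defn}
$\cO$ is the category of modules on which all $\be_ie_i$ and $e_i\be_i$ are
diagonalizable, with nonzero eigenvalues in $\bigcup_{j\in\Z}t^{2j}(1+tA)$.
If $u$ is an eigenvector of $\be_ie_i$ with eigenvalue in $t^{2j}(1+tA)$, we put
$\te_iu=t^{-j}e_iu$. On the kernel of $\be_ie_i$ we put $\te_i=0$.
The operator $\tf_i$ is defined in the same way, with $e_i$ and $\be_i$ interchanged.
\end{defn}

A map which commutes with $e_i,\be_i$ commutes with the Kashiwara operators $\te_i,\tf_i$.
A {\it polarization} is a nondegenerate Hermitian form for which distinct weight spaces
are orthogonal and $\be_i$ is adjoint to $e_i$.

\begin{defn}[cf.\ \cite{BKK}]\label{cb}
A {\it crystal base} of $M\in\cO$ is a pair $(L,B)$, compatible with the weight
decomposition, such that
\begin{itemize}
\item[(C1)] $L$ is a free $A$-lattice of $M$, stable under all $\te_i$ and $\tf_i$;
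\item[(C2)] $B=B'\cup(-B')$ for a basis $B'$ of $L/tL$;
\item[(C3)] $\te_i$ and $\tf_i$ map $B$ into $B\cup\{0\}$;
\item[(C4)] for $b,b'\in B$, the equations $\te_ib=b'$ and $\tf_ib'=b$ are equivalent.
\end{itemize}
It is {\it polarizable} if $M$ has a polarization such that $(L,L)\subset A$ and $B'$ is
orthonormal modulo $t$.
\end{defn}

In the polarizable case the form has no isotropic vector, and
$L=\{u;\ (u,u)\in A\}$. In particular $M$ is the direct sum of any submodule and its
orthogonal complement.

Let us compare with the usual definition. For an integrable node put $(E,\bE)=(e_i,\be_i)$
if its sites are fermionic, with $w=t$ for one site and $w=t^2$ for two. If its sites are
bosonic, put $(E,\bE)=(\be_i,e_i)$ and $w=q$. Then (\ref{rel}) says that $E$,
$wK_i^{-1}\bE$, $K_i^{-1}$ are the standard generators $e,f,K$ of
$U_w(\mathfrak{sl}_2)$. The coproduct is that of \cite{Kas} with the factors reversed.
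On a string with highest weight vector $u$ of weight $l$ we have
\[
Ef^{(j)}u\in w^{j-l}(1+tA)f^{(j-1)}u,\qquad
\bE Ef^{(j)}u\in w^{2(j-l)}(1+tA)f^{(j)}u\qquad(1\le j\le l).
\]
Thus along each string our operators differ from Kashiwara's by factors in $\pm1+tA$, and
the two choices give the same pairs $(L,B)$. At the other nodes, $\te_i$ and $\tf_i$ will
turn out to be $e_i$ and $\be_i$ multiplied by a power of $t$ depending on the weight, as
for the odd node in \cite{BKK}.

\section{Results on Finite Dimensional KR Modules}\label{known}

In this section $\ep=1^N$. Then $F$ is the spin module, or the sum of the two half-spin
modules in type $DD$. Fix $k\ge0$ and $s\ge1$, and let $N\ge k+4$. We speak of the
{\it spin case} if $k=0$, or if $k=1$ in type $DD$. Put $\ell=s$ in the spin case and
$\ell=2s$ otherwise. The KR module $W^{N-k,s}$ is an absolutely irreducible module of
level $\ell$ in our sense. Its dominant extremal vector $u_0$ spans the weight space of
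\[
\mu_0=(0^{N-k},s^k),\qquad\text{of degree } d_0=ks .
\]
We use the following facts, written in our order of tensor factors.

\begin{prop}[\cite{CP,KKK,Oh} and \cite{KMN,OS}]\label{fusion}
{\rm(1)} In the spin case $W^{N-k,1}$ is a direct summand of $F$. Otherwise it is a
quotient of $S_{\zeta t^j}\otimes S'_{\zeta't^{-j}}$, where $S,S'$ are irreducible
summands of $F$, $\zeta^4=\zeta'^4=1$, and $j=2k-2$, $2k-1$, $k$ in types $DD$, $DB$, $BB$.

{\rm(2)} $W^{N-k,s}$ is a quotient of the tensor product of the twists of $W^{N-k,1}$ by
$w^{1-s},w^{3-s},\dots,w^{s-1}$. Here $w=t$ in type $BB$ and in the spin case of type
$DB$, and $w=t^2$ otherwise.
\end{prop}

\begin{prop}[\cite{KMN,OS}]\label{OS}
{\rm(1)} $W^{N-k,s}$ has a polarizable crystal base $(L^{(N)},B^{(N)})$ with
$(u_0,u_0)=1$ and $u_0\in B^{(N)}$.

{\rm(2)} $W^{N-k,s}$ is multiplicity free over $U_{I\setminus\{0\}}$. The highest weight
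vector of each summand pairs nontrivially with a vector $e_{i_1}\cdots e_{i_m}u_0$ in
which no index equals $N$.
\end{prop}

The vectors in (2) are those to which the criterion of \cite{KMN} is applied in
\cite[Section 4]{OS}. The quotient $B^{(N)}/\{\pm1\}$ is the KR crystal $B^{N-k,s}$.

\begin{prop}[\cite{AK,Ok}]\label{conn}
Every tensor product of one or more of these KR crystals is connected.
\end{prop}

By Proposition \ref{fusion} there is a surjection
\begin{equation}\label{surj}
\F^x_{1^N}\longrightarrow W^{N-k,s}.
\end{equation}
On the weight space of $\mu_0$ it has the form $u\mapsto\varphi(u)u_0$. This weight space
does not depend on $N$, since only the last $k$ sites are occupied.

\begin{lem}\label{const}
There is an infinite set $\cN$ of ranks such that, for each $(k,s)$, the parameters $x$
and the functional $\varphi$ can be taken to be the same for all large $N\in\cN$.
\end{lem}

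\begin{proof}
The functional for general $s$ is the tensor power of the one for $s=1$. So let $s=1$, and
leave aside the spin case, which is clear. There are finitely many possibilities for $x$.
The functional $\varphi$ vanishes on the images of $\be_1,\dots,\be_N$. Hence it is the
pairing with a vector of $S\otimes S'$ killed by $e_1,\dots,e_N$. As $S$ is minuscule,
$S\otimes S'$ is multiplicity free, and this vector is unique up to a scalar. Its defining
equations involve only the last $k$ sites. So for each $k$ there are finitely many
possibilities, independent of $N$, and a diagonal argument gives $\cN$.
\end{proof}

From now on, $N$ denotes an element of $\cN$ which is large in this sense.

\section{Crystal Base of {\boldmath$\F_\ep$}}

Let $V=\K^\ell$ with orthonormal basis $v_1,\dots,v_\ell$. The subspaces
\[
R_0=\langle v_b\otimes v_a-q\,v_a\otimes v_b\ ;\ a<b\rangle,\qquad
R_1=\langle v_a\otimes v_a,\ v_a\otimes v_b+q\,v_b\otimes v_a\ ;\ a<b\rangle
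\]
of $V\otimes V$ are orthogonal complements of each other. The graded algebras
$S_0=T(V)/(R_0)$ and $S_1=T(V)/(R_1)$ have the bases
\[
v_1^{m_1}\cdots v_\ell^{m_\ell}\quad(m_a\ge0),\qquad
v_\ell^{m_\ell}\cdots v_1^{m_1}\quad(m_a=0,1)
\]
respectively. We call the tensor products of basis vectors of $F$ {\it monomials}.
Let $m_{ja}$ be the number of particles at the site $j$ of the $a$-th factor. Reading
$m_{ja}$ as the exponent of $v_a$ in $S_{\ep_j}$, we identify
\[
\F_\ep(\mu)=S_{\ep_1}^{\mu_1}\otimes\cdots\otimes S_{\ep_n}^{\mu_n}.
\]
A star denotes the adjoint for the product form. Left and right multiplication by $v_a$
are denoted by $\lm_a$ and $\rmu_a$, with a superscript for the site. They raise $m_a$ by
one, with the following coefficients, where $m_{<a}=\sum_{b<a}m_b$ and
$m_{>a}=\sum_{b>a}m_b$:
\begin{equation}\label{lr}
\begin{array}{c|cc}
 &\lm_a&\rmu_a\\\hline
S_0&q^{m_{<a}}&q^{m_{>a}}\\
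S_1&t^{2m_{>a}}&t^{2m_{<a}}
\end{array}
\end{equation}
In the three cases for $\alpha_0$ and $\alpha_n$, put
\[
\mathsf L_a=\lm_a^{(1)},\ \lm_a^{(1)}\lm_a^{(2)},\ (\lm_a^{(1)})^2;\qquad
\mathsf R_a=\rmu_a^{(n)},\ \rmu_a^{(n-1)}\rmu_a^{(n)},\ (\rmu_a^{(n)})^2 .
\]
Define operators on $\F_\ep^x$ by
\begin{equation}\label{E}
\begin{aligned}
E_0&=\textstyle\sum_at^{g(a-1)}x_a\mathsf L_a,&
\bE_0&=\textstyle\sum_at^{g(a-1)}x_a^{-1}\mathsf L_a^*,\\
E_i&=\textstyle\sum_a(\rmu_a^{(i)})^*\,\lm_a^{(i+1)},&\bE_i&=E_i^*\qquad(0<i<n),\\
E_n&=\textstyle\sum_at^{g'(\ell-a)}\mathsf R_a^*,&\bE_n&=E_n^*.
\end{aligned}
\end{equation}
By (\ref{lr}), $\lm_a^{(j)}$ and $\rmu_a^{(j)}$ are equal to $q_j^{m_{j,<a}}b_j^+$ and
$q_j^{-m_{j,<a}}c_j^+$, with $b_j^+,c_j^+$ acting on the $a$-th factor, up to signed powers
of $t$ depending only on $\mu_j$. Comparing with the iterated coproduct, we get
\begin{equation}\label{prop}
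e_i=cE_i\ \text{ on }\F^x_\ep(\mu),\qquad \be_i=c\bE_i\ \text{ on }\F^x_\ep(\mu+\alpha_i),
\end{equation}
where $c\in\pm t^{\Z}$ does not depend on $x$.

\begin{prop}\label{fock}
$\F_\ep$ belongs to $\cO$. The $A$-span $\mathcal L$ of the monomials, together with the
monomials and their negatives, is a polarizable crystal base.
\end{prop}

\begin{proof}
The monomials are orthonormal modulo $t$. We check the other conditions node by node.

{\it Case 1: $i$ is integrable.} The vectors $|m\rangle$ of $F$ form strings
$f^{(j)}u$, up to factors in $1+tA$. So the assertion follows from Kashiwara's tensor
product theorem \cite{Kas} and the comparison in Section 3.

For the other nodes, we first show that the eigenvalues of the self-adjoint operators
$\be_ie_i$ and $e_i\be_i$ lie in $\K$, so that these operators are diagonalizable. At an
isotropic node $q_{ii}=-1$. Hence $e_i^2=0$ on $\F_\ep$, and $\be_ie_i+e_i\be_i$ is a
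scalar on each weight space. The only possible eigenvalues are this scalar and $0$. At an
oscillator node we use induction on the degree: the operator which first lowers and then
raises the degree shares its nonzero eigenvalues with the opposite product in lower
degree, and (\ref{rel}) expresses the other operator through it.

Now let $G$ be $e_i$ or $\be_i$, multiplied on each weight space by a signed power of $t$.
It suffices to choose $G$ so that
\begin{itemize}
\item[(a)] $G\mathcal L\subset\mathcal L$, and modulo $t$ the matrix of $G$ is a signed
partial permutation matrix;
\item[(b)] on each weight space, $G$ and its reduction modulo $t$ have the same rank.
\end{itemize}
Indeed, the nonzero eigenvalues of $G^*G$ and $GG^*$ then lie in $1+tA$. The Kashiwara
operators are $G$ and $G^*$ up to a common sign, and (C1)--(C4) follow from (a).

{\it Case 2: $i=0$ is of oscillator type.} Take $G=E_0$. Modulo $t$ it equals
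$(\lm_1^{(1)})^g$, which is injective on monomials. This gives (a) and (b).

{\it Case 3: $0<i<n$ is isotropic.} Take $G=E_i$. We may assume $\mu_i+\mu_{i+1}>0$.
For a given monomial, let $a$ be the largest letter occurring at the sites $i,i+1$ if
$\ep_i=0$, and the smallest if $\ep_i=1$. By (\ref{lr}), only the $a$-th term of $E_i$ can
survive modulo $t$. It moves one letter $a$ from the site $i$ to the site $i+1$. If this
move is impossible, the monomial is itself the result of such a move. So (a) holds and $G$
is an exact differential modulo $t$. Since $G^2=0$ and ranks cannot increase under
reduction, (b) follows.

{\it Case 4: $i=0$ is isotropic.} Here $\ep_1=1$ and $\ep_2=0$. Take $G=t^{-2\mu_1}E_0$.
Its $a$-th term vanishes unless $m_{1a}=0$, and then its coefficient is $\pm t^{2p}$ with
$p=\sum_{b<a}(1-m_{1b}+m_{2b})\ge0$. Let $a$ be the first index with
$(m_{1a},m_{2a})\ne(1,0)$. Modulo $t$, the operator $G$ raises $m_{1a}$ and $m_{2a}$ by one
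if $m_{1a}=0$. If $m_{1a}=1$, the monomial is killed and lies in the image. If no such $a$
exists, then $(\mu_1,\mu_2)=(\ell,0)$, and $G$ is zero both from and into this weight
space. We conclude as in Case 3.

The node $n$ reduces to Cases 2 and 4 by reversing the order of the sites and of the
letters. This permutes the monomials and carries $\bE_n$ to $E_0$.
\end{proof}

\section{Properties of {\boldmath$\F_\ep^x$}}

We now express the generators through maps which do not depend on $\ep$. The splitting and
merging maps below are familiar from web categories \cite{CKM,TVW}.

Let $P_j$ act on $V^{\otimes d}$ as the orthogonal projection onto $R_0$ in the factors
$j,j+1$. Let $\cH_d$ be the algebra generated by $P_1,\dots,P_{d-1}$. By \cite{Jim}, it is
a quotient of the Hecke algebra of the symmetric group, and it commutes with an action of
$U_q(\mathfrak{gl}_\ell)$ which specializes to the usual one at $q=1$.

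For $|\mu|=d$ let $\rho_\mu:V^{\otimes d}\to\F_\ep(\mu)$ be the quotient map. Counting the
rearrangements of a word by inversions, we find
\[
\rho_\mu\rho_\mu^*=c_\mu:=\textstyle\prod_j(\mu_j)!\ \in 1+tA .
\]
So $\Pi_\mu=c_\mu^{-1}\rho_\mu^*\rho_\mu$ is the orthogonal projection onto
$(\ker\rho_\mu)^\perp$. Cut $\{1,\dots,d\}$ into consecutive blocks of sizes
$\mu_1,\dots,\mu_n$. The image of $\Pi_\mu$ is the common kernel of the $P_j$ with $j,j+1$
in one bosonic block and of the $1-P_j$ with $j,j+1$ in one fermionic block. This is also
the kernel of the sum of these projections. Hence $\Pi_\mu\in\cH_d$.

These definitions make sense for any number of blocks. A map of the form
$\rho_\nu h\rho_\mu^*$ with $h\in\cH_d$ is said to be {\it of Hecke type}. Such maps are
closed under composition and adjoints. The multiplication of two adjacent blocks of equal
parity ({\it merging}) is of Hecke type, and so is its adjoint ({\it splitting}).
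A block of size one may be given either parity.

On $T(V)$ define the {\it boundary operators}
\begin{align*}
C_Lu&=\textstyle\sum_at^{g(a-1)}x_a\,v_a^{\otimes g}\otimes u,&
D_L&=\textstyle\sum_at^{g(a-1)}x_a^{-1}(v_a^*)^{\otimes g}\otimes1,\\
C_Ru&=\textstyle\sum_at^{g'(\ell-a)}\,u\otimes v_a^{\otimes g'},& D_R&=C_R^* .
\end{align*}

\begin{lem}\label{hecke}
Let $\nu=\mu+\alpha_i$. Between $\F_\ep^x(\mu)$ and $\F_\ep^x(\nu)$ we have
\begin{align*}
E_0&=\rho_\nu hC_L\rho_\mu^*,&\bE_0&=\rho_\mu D_Lh^*\rho_\nu^*,\\
E_i&=\rho_\nu h\rho_\mu^*,&\bE_i&=\rho_\mu h^*\rho_\nu^*\qquad(0<i<n),\\
E_n&=\rho_\nu D_Rh\rho_\mu^*,&\bE_n&=\rho_\mu h^*C_R\rho_\nu^*,
\end{align*}
where in each line $h$ is an element of the appropriate $\cH_d$, independent of $x$.
\end{lem}

\begin{proof}
For $0<i<n$, the map $E_i$ splits off the last letter of the block $i$ and merges it with
the next block. For $i=0$ it suffices to find a map of Hecke type
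\begin{equation}\label{phi}
\Phi:V^{\otimes g}\otimes\F_\ep(\mu)\to\F_\ep(\nu)\quad\text{with}\quad
\Phi(v_a^{\otimes g}\otimes u)=\mathsf L_au .
\end{equation}
If $\alpha_0$ involves one site, we take the merging map. Let
$\alpha_0=\delta_1+\delta_2$. Merge the second new letter with the first block, and split
off the last letter of the result. Then merge this letter with the second block, and the
first new letter with the first block. This sends $v_a\otimes v_a\otimes u$ to
\[
\textstyle\sum_b\lm_a^{(1)}(\rmu_b^{(1)})^*\lm_a^{(1)}\,\lm_b^{(2)}u .
\]
The first site is fermionic, so the terms with $b\ne a$ vanish. By (\ref{lr}) the
remaining term is $t^{2\mu_1}\mathsf L_au$. We divide by $t^{2\mu_1}$ to get $\Phi$.
The case $i=n$ is symmetric.
\end{proof}

We call a graded subspace $Z=\bigoplus_dZ_d\subset T(V)$ {\it stable} if it is preserved
by all $P_j$ and by the four boundary operators. By Lemma \ref{hecke},
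\[
Z_\ep=\textstyle\bigoplus_\mu\rho_\mu Z_{|\mu|}
\]
is then a submodule of $\F_\ep^x$ for every $\ep$. The maps $\rho_\mu,\rho_\mu^*$ and the
formulas of Lemma \ref{hecke} pass to the quotients. In particular $\rho_\mu^*$ identifies
$(\F_\ep^x/Z_\ep)(\mu)$ with $\Pi_\mu(V^{\otimes d}/Z_d)$.

The next lemma goes in the opposite direction. We call $\mu$ {\it multilinear} if all
$\mu_j\le1$. In that case $\F_\ep(\mu)=V^{\otimes|\mu|}$.

\begin{lem}\label{multi}
Let $\ep=1^N$. A submodule of $\F^x_\ep$ meets all multilinear weight spaces of degree
$d\le N$ in the same subspace of $V^{\otimes d}$. These subspaces are preserved by the
$P_j$ and by the boundary operators, within degrees $\le N$.

Likewise, let $J\supset\{1,\dots,N-1\}$. A $U_J$-homomorphism between quotients of such
modules induces maps in degrees $d\le N$ which commute with the $P_j$. They commute with
$C_L,D_L$ if $0\in J$, and with $C_R,D_R$ if $N\in J$.
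\end{lem}

\begin{proof}
If exactly one of the sites $i,i+1$ is occupied, then $E_i$ or $\bE_i$ moves the particle
and is the identity of $V^{\otimes d}$. If both are occupied, then $\bE_iE_i$ is $1+q^2$
times the corresponding $P_j$. If the first $g$ sites are empty, then $E_0=C_L$, and
$\bE_0=D_L$ in the reverse direction. The same holds at the right end.
Now use (\ref{prop}).
\end{proof}

Let $\cE$ be the algebra of operators on $\F_\ep$ generated by the weight projections and
by $E_i,\bE_i$ for $0<i<n$. Put $V^{(1)}=V$ and $V^{(2)}=R_1$, so that
$v_a^{\otimes g}\in V^{(g)}$.

\begin{lem}\label{gen}
{\rm(1)} Every map of Hecke type between weight spaces of $\F_\ep$ lies in $\cE$.

{\rm(2)} Every map $\rho_\nu D_Lh\rho_\mu^*$ between weight spaces of $\F_\ep^x$, with
$h\in\cH_{|\mu|}$, lies in $\cE\bE_0\cE$. Similarly every $\rho_\nu D_Rh\rho_\mu^*$ lies
in $\cE E_n\cE$.
\end{lem}

\begin{proof}
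We claim that the $U_q(\mathfrak{gl}_\ell)$-linear maps $\F_\ep(\nu)\to\F_\ep(\mu)$ lie in
$\cE$, and that the $U_q(\mathfrak{gl}_\ell)$-linear maps
$V^{(g)}\otimes\F_\ep(\nu)\to\F_\ep(\mu)$ are restrictions of elements of
$\cE\Phi(1\otimes\cE)$, with $\Phi$ as in (\ref{phi}). The maps $E_i,\bE_i,\Phi$ are
$U_q(\mathfrak{gl}_\ell)$-linear and are defined over $\C[q,q^{-1}]$. Under the
specialization $q=1$, the dimension of a space of intertwiners cannot decrease, and the
dimension of the span of given maps cannot increase. So it suffices to prove the claim at
$q=1$.

There $\F_\ep$ is the supersymmetric algebra of $\C^\ep\otimes V$, where $\C^\ep$ is the
superspace with parities $\ep$. Up to signs on weight spaces, $E_i$ and $\bE_i$ are the
Chevalley generators of $\mathfrak{gl}(\C^\ep)$. By the first fundamental theorem for
$GL(V)$ \cite{Howe}, the intertwiners of the first kind come from
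$U(\mathfrak{gl}(\C^\ep))$. Those of the second kind are spanned by their products with
the multiplication maps attached to elements of the supersymmetric power $S^g(\C^\ep)$.
Under the supercommutator with $\mathfrak{gl}(\C^\ep)$ these multiplication maps form an
irreducible module. Finally, $\Phi$ is a nonzero one among them, up to signs on weight
spaces. This is clear for a merging map. For $\alpha_0=\delta_1+\delta_2$ it follows from
the identity
\[
\lm_a\iota_c\lm_b+\lm_b\iota_c\lm_a=\delta_{bc}\lm_a+\delta_{ac}\lm_b
\]
in the exterior algebra, where $\iota_c=\pm\rmu_c^*$ is the contraction.

The claim gives (1). For (2), put $Q=\sum_at^{g(a-1)}\bar x_a^{-1}v_a^{\otimes g}$. The
adjoint of $\rho_\nu D_Lh\rho_\mu^*$ is $u\mapsto\psi(Q\otimes u)$ with $\psi$ of Hecke
type, and the adjoint of $\bE_0$ is $u\mapsto\Phi(Q\otimes u)$. Apply the claim to $\psi$
and take adjoints. The right end is symmetric.
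\end{proof}

\section{The Modules {\boldmath$W_\ep^{k,s}$}}

Fix $(k,s)$, and let $x$ and $\varphi$ be as in Lemma \ref{const}. The functional
$\varphi\rho_{\mu_0}$ on $V^{\otimes d_0}$, formed with fermionic blocks, does not depend
on $N$.

\begin{defn}
Let $Z\subset T(V)$ be the largest stable subspace with $\varphi\rho_{\mu_0}(Z_{d_0})=0$.
We put
\[
M_d=V^{\otimes d}/Z_d,\qquad W_\ep=W_\ep^{k,s}=\F_\ep^x/Z_\ep .
\]
\end{defn}

If $\ep'$ arises from $\ep$ by deleting sites, then $W_{\ep'}$ is the sum of the weight
spaces of $W_\ep$ in which these sites are empty. This is the truncation of
\cite{KLO1,KLO2}. We shall see that $W_{1^N}$ is the KR module.

\begin{lem}\label{stab}
Let $Z^{(N)}$ be the kernel of {\rm(\ref{surj})}. Then $Z_{1^N}\subset Z^{(N)}$. For fixed
$d$, equality holds in degree $d$ when $N$ is sufficiently large.
\end{lem}

\begin{proof}
The image of $Z_{1^N}$ in the irreducible module $W^{N-k,s}$ does not contain $u_0$, so it
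is zero. Next, $Z_d$ is the intersection of the kernels of $\varphi\rho_{\mu_0}\omega$,
where $\omega:V^{\otimes d}\to V^{\otimes d_0}$ runs over the products of $P_j$'s and
boundary operators. Finitely many $\omega$ suffice. If $N$ exceeds all the degrees through
which they pass, Lemma \ref{multi} shows that the multilinear part $Z_d^{(N)}$ of
$Z^{(N)}$ lies in $Z_d$. Finally, $Z^{(N)}(\mu)=\rho_\mu Z_d^{(N)}$ for $|\mu|=d$, by Lemma
\ref{gen}(1) applied to $\rho_\mu$ and $\rho_\mu^*$.
\end{proof}

\begin{lem}\label{prim}
Let $Y\subset M_d$ be a nonzero $\cH_d$-submodule with $D_LY=D_RY=0$. Then $d=d_0$ and
$Y=M_{d_0}$.
\end{lem}

\begin{proof}
Take $N$ so large that $W_{1^N}$ and $W^{N-k,s}$ agree up to degree $d$, and $N\ge d$.
By Lemma \ref{hecke}, the nonzero subspace $Y'=\bigoplus_\nu\rho_\nu Y$ of $W^{N-k,s}$ is
stable under $e_i,\be_i$ for $0<i<N$, and is killed by $\be_0$ and $e_N$. So it contains
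the highest weight vector $y$ of some $U_{I\setminus\{0\}}$-summand. By Proposition
\ref{OS}(2), $(e_{i_1}\cdots e_{i_m}u_0,y)\ne0$ for some indices different from $N$.
Moving the operators to the other side, we see that no index is $0$. Since $e_iu_0=0$ for
$i\ne0$, this forces $m=0$. Hence $d=d_0$ and $\Pi_{\mu_0}Y\ne0$.

Applying this to the first nonzero $M_d$, we get $M_d=0$ for $d<d_0$. So the argument
applies to every nonzero submodule of $M_{d_0}$. As $M_{d_0}$ is semisimple and
$\dim\Pi_{\mu_0}M_{d_0}=1$, it is irreducible.
\end{proof}

\begin{lem}\label{socle}
Every nonzero submodule of $W_\ep$ has lowest degree $d_0$ and contains the whole part of
degree $d_0$. Moreover $W_{1^N}=W^{N-k,s}$.
\end{lem}

\begin{proof}
Let $d$ be the lowest degree of the submodule, and take a vector $y\ne0$ in it of weight
$\mu$, with $|\mu|=d$. Put $Y=\cH_d\rho_\mu^*y\subset M_d$. By Lemma \ref{gen}(2),
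\begin{equation}\label{kill}
\rho_\nu D_LY=0\qquad\text{for all weights $\nu$ of degree $d-g$.}
\end{equation}
Let $n_0$ and $n_1$ be the numbers of bosonic and fermionic sites. By Pieri's rule, the
irreducible Hecke module labeled by a partition $\lambda$ has a nonzero image under some
$\Pi_\nu$ exactly when $\lambda_{n_0+1}\le n_1$ (see \cite{BR}). All constituents of $Y$
satisfy this condition, because $Y$ is generated by a vector fixed by $\Pi_\mu$. By the
branching rule, so do the constituents of $D_LY$, which is a quotient of a restriction of
$Y$. Thus (\ref{kill}) gives $D_LY=0$. In the same way $D_RY=0$.

By Lemma \ref{prim}, $Y=M_{d_0}$. By Lemma \ref{gen}(1), the submodule contains
$\rho_\nu M_{d_0}$ for all $\nu$. This proves the first assertion. The submodule
$Z^{(N)}/Z_{1^N}$ of $W_{1^N}$ does not contain the whole weight space of $\mu_0$.
Hence it is zero.
\end{proof}

\section{Crystal Base of {\boldmath$W_\ep^{k,s}$}}

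Let $|\mu|=d\le N$. We say that an element $b\in B^{N-k,s}$ of weight $(1^d,0^{N-d})$ is
{\it $(\ep,\mu)$-admissible} if
\begin{align*}
\te_jb&=0&&\text{whenever $j,j+1$ lie in one bosonic block of $\mu$,}\\
\te_jb&\ne0&&\text{whenever $j,j+1$ lie in one fermionic block of $\mu$.}
\end{align*}

\begin{thm}[Main Theorem]\label{main}
For all $\ep$, $k\ge0$ and $s\ge1$, the module $W_\ep^{k,s}$ belongs to $\cO$ and has a
polarizable crystal base $(L_\ep,B_\ep)$. For $N\ge|\mu|$, the set $B_\ep(\mu)/\{\pm1\}$ is
in bijection with the set of $(\ep,\mu)$-admissible elements of $B^{N-k,s}$.
\end{thm}

\begin{proof}
We first fix $N$ and work in degrees $d\le N$. In Step 4 we remove this restriction.

\medskip\noindent{\it Step 1: the form.}
By Lemma \ref{socle}, each multilinear weight space of $W^{N-k,s}$ of degree $d$ is $M_d$.
So Proposition \ref{OS} provides $M_d$ with a Hermitian form, a lattice $L_d$ and a set
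$B_d\subset L_d/tL_d$. They do not depend on the chosen weight, since the maps which move a
particle to an empty site are isometries and are Kashiwara operators. By the proof of Lemma
\ref{multi}, the $P_j$ are self-adjoint, and $D_L,D_R$ are adjoint to $C_L,C_R$.

On $W_\ep(\mu)$ we use the form $(y,y')=c_\mu^{-1}(\rho_\mu^*y,\rho_\mu^*y')$. For this
form $\rho_\mu^*$ is adjoint to $\rho_\mu$. By Lemma \ref{hecke} and (\ref{prop}), $\be_i$
is adjoint to $e_i$. Put
\begin{equation}\label{LB}
L_\ep(\mu)=\rho_\mu L_d,\qquad B_\ep(\mu)=\rho_\mu B_d\setminus\{0\}
\ \subset L_\ep(\mu)/tL_\ep(\mu).
\end{equation}

\medskip\noindent{\it Step 2: two projections.}
Let $J$ be the set of all nodes except one of the two end nodes $0$ and $N$. We use the
same letter for the corresponding set of nodes of $U(\ep)$. Over $U_J$ we have
$F_z\cong F$ for every $z$. If $0\in J$, an isomorphism is given by multiplying
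$|m\rangle$ by $z^{-\lfloor|m|/g\rfloor}$. Hence $W^{N-k,s}$ is, over $U_J$, isomorphic to
a direct summand of the untwisted module $\F_{1^N}$.

For $\ep=1^N$, the algebra $U_J$ acts through a quantum group of finite type $B_N$ or
$D_N$. By the uniqueness theorem for crystal bases \cite{Kas}, both modules are direct sums
of irreducible modules, compatibly with their lattices and signed bases. Therefore there is
a $U_J$-homomorphism
\[
\pi:\F_{1^N}\to W^{N-k,s},\qquad \pi(\mathcal L)=L^{(N)},
\]
which modulo $t$ maps some of the monomials bijectively onto a set of representatives for
$B^{(N)}/\{\pm1\}$ and kills the others.

By Lemma \ref{multi}, $\pi$ gives maps $\pi_d:V^{\otimes d}\to M_d$. They commute with
$\cH_d$ and with the two boundary operators at the end which was not deleted. By Lemma
\ref{hecke}, the formula $\pi_\ep\rho_\mu=\rho_\mu\pi_d$ defines a surjection
\begin{equation}\label{pi}
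\pi_\ep:\F_\ep\to W_\ep\qquad\text{in degrees }\le N,
\end{equation}
which commutes with $e_i$ and $\be_i$ for $i\in J$.

\medskip\noindent{\it Step 3: the axioms.}
Modulo $t$, the operator $P_j$ fixes a word $v_{a_1}\otimes\cdots\otimes v_{a_d}$ if
$a_j>a_{j+1}$ and kills it otherwise. In weight $(1^d,0^{N-d})$, the first case occurs
exactly when $\te_j$ does not kill the word. The projection $\Pi_\mu$ preserves the
$A$-span of the words. Modulo $t$ it fixes the words which weakly increase on each bosonic
block and strictly decrease on each fermionic block, and it kills all others. The map
$\rho_\mu$ sends the fixed words bijectively to the monomials of weight $\mu$.

Applying $\pi_d$, we see that $\Pi_\mu$ preserves $L_d$, fixes the admissible elements of
$B_d$, and kills the others. Since $\Pi_\mu$ is idempotent, the admissible elements form a
signed basis of $\Pi_\mu L_d/t\Pi_\mu L_d$. So $\rho_\mu$ maps them bijectively onto
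$B_\ep(\mu)$, which is an orthonormal signed basis of $L_\ep(\mu)/tL_\ep(\mu)$. Moreover
$\pi_\ep(\mathcal L)=L_\ep$, and modulo $t$ the nonzero images of the signed monomials
are exactly the elements of $B_\ep$.

Now let $i\in I$, and choose $J$ containing $i$. The pair (\ref{LB}) does not depend on
this choice. In degrees $\le N-2$ the surjection $\pi_\ep$ commutes with $\be_ie_i$ and
$e_i\be_i$. So these operators have the properties required in $\cO$, and $\pi_\ep$
commutes with $\te_i$ and $\tf_i$. In degrees $\le N-4$, Proposition \ref{fock} now gives
(C1) and (C3). For (C4), let $\te_ib=b'\ne0$ and write $b=\pi_\ep(u)$ with $u$ a signed
monomial. Then $\te_iu\ne0$, and hence
$\tf_ib'=\pi_\ep(\tf_i\te_iu)=b$. The converse is proved in the same way.

\medskip\noindent{\it Step 4: independence of $N$.}
Let $N'\in\cN$ with $N'\ge\ell N+4$. All degrees of $W_{1^N}=W^{N-k,s}$ are at most
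$\ell N$. So Steps 1--3, carried out with $N'$ in place of $N$ and with $\ep=1^N$, give a
polarizable crystal base of the whole module $W^{N-k,s}$.

This base contains $u_0$, which has norm one. To see this, note that for $\ep=1^{N'}$ the
construction returns the original form and basis in degrees $\le N'$. Indeed,
$\rho_\mu$ belongs to $\cE$ by Lemma \ref{gen}(1). So it commutes with $\pi$, and its
adjoint for the original polarization is $\rho_\mu^*$. The weight space of $\mu_0$, with
its form and basis, is the same for $1^N$ and $1^{N'}$.

An absolutely irreducible module has at most one polarization with $(u_0,u_0)=1$. So the
new form is that of Proposition \ref{OS}, and the new lattice is $L^{(N)}$. By Proposition
\ref{conn}, the Kashiwara operators generate $B^{(N)}$ from $\pm u_0$. So the new signed
basis is $B^{(N)}$. Looking at multilinear weights, we conclude that $N$ and $N'$ give the
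same form, the same $L_d$ and the same $B_d$ for $d\le N$.

Any two ranks can be compared with a common $N'$. Thus these data do not depend on $N$.
They are defined for all $d$, and Steps 1--3 prove the theorem.
\end{proof}

\begin{prop}\label{irr}
$W_\ep^{k,s}$ is irreducible or zero. It is nonzero exactly when $s\le n_0$ or $k\le n_1$,
where $n_0$ and $n_1$ are the numbers of bosonic and fermionic sites.
\end{prop}

\begin{proof}
By Theorem \ref{main} every submodule has a complement, and by Lemma \ref{socle} any two
nonzero submodules intersect. This gives the first assertion. By the same lemma,
$W_\ep\ne0$ exactly when its part of degree $d_0$ is nonzero. The irreducible module
$M_{d_0}$ is labeled by the partition $(k^s)$, since its fermionic realization has extremal
weight $\mu_0$. The condition $\lambda_{n_0+1}\le n_1$ for this partition is the stated one.
\end{proof}

\begin{ex}
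Take type $DD$, $k\ge2$ and $s=1$. Over $U_{I\setminus\{0\}}$, the module $W^{N-k,1}$ has
the character of $\bigoplus_{j\ge0}\Lambda^{N-k-2j}\C^{2N}$. This determines the Hecke
modules $M_d$. Define $h_m$ by
\[
\sum_mh_my^m=\prod_{\ep_j=0}(1-z_jy)^{-1}\prod_{\ep_j=1}(1+z_jy).
\]
Then
\[
\sum_{b\in B_\ep/\{\pm1\}}z^{\mathrm{wt}(b)}=\sum_{j,m\ge0}h_{m+k+2j}\,h_m .
\]
For $\ep=0^n$ this is an infinite crystal for the quantum affine algebra of type
$C_n^{(1)}$, and every $j\ge0$ contributes.
\end{ex}

\section{Tensor Products}

\begin{thm}\label{tensor}
Let $W_\ep=W_\ep^{k,s}$ and $W'_\ep=W_\ep^{k',s'}$, with the crystal bases
$(L_\ep,B_\ep)$ and $(L'_\ep,B'_\ep)$ of Theorem \ref{main}.
\begin{itemize}
\item[\rm(1)] $(L_\ep\otimes L'_\ep,B_\ep\otimes B'_\ep)$ is a polarizable crystal base of
$W_\ep\otimes W'_\ep$. The same holds for any number of factors.
\item[\rm(2)] There is an isomorphism $R_\ep:W_\ep\otimes W'_\ep\to W'_\ep\otimes W_\ep$
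which carries this crystal base onto $(L'_\ep\otimes L_\ep,B'_\ep\otimes B_\ep)$. These
isomorphisms satisfy the Yang--Baxter equation.
\end{itemize}
\end{thm}

\begin{proof}
(1) The product form is a polarization. For each $J$, the tensor product of the maps
(\ref{pi}) is, in bounded degree, a $U_J$-linear surjection from a tensor power of $F$.
It is compatible with the lattices and signed bases. So the last paragraph of Step 3
applies without change.

(2) First let $\ep=1^N$. The submodule generated by $u_0\otimes u'_0$ is everything, by
(1) and Proposition \ref{conn}. This vector spans its weight space, and every submodule has
a complement. So the tensor product is irreducible, and the same is true for three factors.
The renormalized $R$-matrix (see \cite{Kas2}) is a nonzero homomorphism. Hence there is a
unique isomorphism $R^{(N)}$ sending $u_0\otimes u'_0$ to $u'_0\otimes u_0$. It is an
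isometry by the uniqueness of the polarization, and it preserves the signed bases by
connectedness. The Yang--Baxter equation holds, as both sides agree on a generating vector.

To transfer $R^{(N)}$, let $V,V'$ and $Z,Z'$ be the spaces belonging to the two modules,
and order the letters of $V$ before those of $V'$. Decompose $(V\oplus V')^{\otimes d}$
according to the positions occupied by letters of $V$. Each summand is a copy of
$V^{\otimes a}\otimes V'^{\otimes(d-a)}$. By the defining relations of $S_0$ and $S_1$, on
such a summand
\begin{equation}\label{shuffle}
\rho_\mu=\pm t^{2j}\rho_\nu\otimes\rho_{\nu'},\qquad \nu+\nu'=\mu,\quad j\ge0 .
\end{equation}
For given $(\nu,\nu')$, exactly one summand has $j=0$.

Let $\widehat Z_d$ be the sum, over all summands, of the subspaces
$Z_a\otimes V'^{\otimes(d-a)}+V^{\otimes a}\otimes Z'_{d-a}$. For all large $N$ this is the
multilinear part of the kernel of the surjection onto $W_{1^N}\otimes W'_{1^N}$. So
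$\widehat Z$ is stable, by Lemma \ref{multi}. By (\ref{shuffle}), the quotient which it
defines for a general $\ep$ is $W_\ep\otimes W'_\ep$. Also by (\ref{shuffle}), the recipe
(\ref{LB}) applied to the multilinear part of $W_{1^N}\otimes W'_{1^N}$ yields the crystal
base in (1).

By Lemma \ref{multi}, $R^{(N)}$ induces maps $R_d$ on the multilinear parts for $d\le N$.
They commute with $\cH_d$ and with the boundary operators. They do not depend on $N$:
for $N'\gg N$, the maps coming from $R^{(N')}$ induce an isomorphism in rank $N$ with the
same normalization, and this must be $R^{(N)}$. By Lemma \ref{hecke}, the formula
\[
R_\ep\rho_\mu=\rho_\mu R_d
\]
defines an isomorphism of $U(\ep)$-modules. It preserves the crystal bases because each
$R_d$ does. By (\ref{shuffle}), the same construction turns $R^{(N)}\otimes1$ and
$1\otimes R^{(N)}$ into $R_\ep\otimes1$ and $1\otimes R_\ep$. So the Yang--Baxter equation
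carries over.
\end{proof}

The last formula also computes the combinatorial $R$-matrix. One lifts an element of
$B_\ep\otimes B'_\ep$ to the corresponding multilinear element of
$B^{N-k,s}\otimes B^{N-k',s'}$, applies the ordinary combinatorial $R$-matrix, and then
applies $\rho_\mu$.

\end{document}
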